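\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{\indent\sc Question}
\numberwithin{equation}{section}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Logarithmic growth along a hypersurface]
{Plurisubharmonic functions of logarithmic growth along a hypersurface with flat normal bundle}
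\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a compact connected non-singular hypersurface of a K\"ahler manifold with topologically trivial normal bundle. We show that the line bundle of $Y$ is unitary flat near $Y$ as soon as some plurisubharmonic function is unbounded above and of at most logarithmic growth along $Y$. In a compact K\"ahler manifold, the class of $Y$ therefore contains either a smooth semipositive form or only one closed positive current.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex manifold of dimension $n\geq 2$, and let $Y\subset X$ be a compact connected non-singular hypersurface whose normal bundle $N_{Y/X}$ is topologically trivial. We write $[Y]$ for the line bundle of $Y$ and $T_Y$ for the current of integration. A line bundle is {\it $C^r$-semipositive} if it has a $C^r$ Hermitian metric with plurisubharmonic (psh) local weights. It is {\it unitary flat} if it has a metric with zero curvature. We say that {\it Hartogs extension holds on $X\setminus Y$} if, for every connected open neighborhood $V$ of $Y$, every holomorphic function on $V\setminus Y$ extends holomorphically to $X\setminus Y$.

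Suppose that $X$ is compact K\"ahler and $[Y]$ is $C^\infty$-semipositive. Koike \cite[Theorem 1.1]{K3} proved that $Y$ is then a fiber of a holomorphic fibration if $N_{Y/X}$ is torsion, and that Hartogs extension holds on $X\setminus Y$ otherwise. He later showed that in both cases $[Y]$ is unitary flat near $Y$ \cite[Corollary 1.5]{K4}. In this paper we replace the smooth metric by an arbitrary singular one. For compact $X$ the outcome is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a connected compact K\"ahler manifold and $Y\subset X$ a connected non-singular hypersurface such that $N_{Y/X}$ is topologically trivial. Then exactly one of the following holds.\\
$(A)$ $[Y]$ is unitary flat near $Y$ and $C^\infty$-semipositive on $X$.\\
$(B)$ $T_Y$ is the only closed positive $(1,1)$-current in $c_1([Y])$.\\
Moreover:\\
$(i)$ If $N_{Y/X}$ is torsion, then $(A)$ holds if and only if $Y$ is the support of a fiber of a holomorphic map from $X$ onto a compact Riemann surface.\\
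$(ii)$ If $N_{Y/X}$ is not torsion, then Hartogs extension holds on $X\setminus Y$ in both cases $(A)$ and $(B)$.
\end{theorem}

The alternative comes from a result on neighborhoods of $Y$, for which $X$ need not be compact.

\begin{theorem}\label{thm:local}
Let $X$ be a K\"ahler manifold and $Y\subset X$ a compact connected non-singular hypersurface such that $N_{Y/X}$ is topologically trivial. The following conditions are equivalent.\\
$(i)$ For some neighborhood $V$ of $Y$ there is a psh function $\psi$ on $V\setminus Y$ with $\limsup_{x\to Y}\psi(x)=+\infty$ and $\psi\leq -C\log\dist(\cdot,Y)$ near $Y$, for some $C>0$.\\
$(ii)$ $[Y]$ is unitary flat on a neighborhood of $Y$.\\
$(iii)$ $[Y]$ is $C^\infty$-semipositive.
\end{theorem}

Condition $(i)$ asks for neither continuity nor a lower bound. A sublevel set of $\psi$ may even be dense near $Y$.

\begin{corollary}\label{cor:surface}
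For a compact connected non-singular curve $Y$ with $(Y^2)=0$ in an arbitrary complex surface, the conditions of Theorem \ref{thm:local} are equivalent.
\end{corollary}

Thus $(i)$ fails for every curve of class $(\alpha)$ or $(\gamma)$ in Ueda's classification. For class $(\alpha)$ this is due to Ueda \cite{U}, and $(B)$ was deduced from it in \cite{K1}. For class $(\gamma)$, Koike and Ogawa \cite{KO} treated torus leaves of holomorphic foliations; they assume that $\psi$ is continuous up to $Y$, but impose no growth condition. For certain anticanonical curves of rational surfaces, uniqueness of the positive current is compared with semipositivity in \cite{K2}. The implication $(iii)\Rightarrow(ii)$ for non-compact surfaces is recorded in \cite[\S2]{CFSTZ} as a conjecture of \cite{KO}, and Corollary \ref{cor:surface} proves it. Curves of class $(\gamma)$ exist in non-compact surfaces. Whether they exist in compact ones is an open problem (see \cite{CFSTZ}), which we do not settle.

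For singular divisors we can treat bounded weights.

\begin{theorem}\label{thm:bounded}
Let $(X,\omega)$ be a K\"ahler manifold and $D\neq0$ an effective divisor with compact connected support $Y$ and $(D^2\cdot\omega^{n-2})=0$. If $[D]$ has a metric with locally bounded psh weights near $Y$, then $[D]$ is unitary flat near $Y$ and $C^\infty$-semipositive on $X$.
\end{theorem}

The closest earlier result is in \cite{K5}, where the metric is of class $C^\infty$. There flatness is proved for compact $X$ \cite[Theorem 1.1]{K5}. For non-compact $X$ the conclusion is either flatness or the existence of families of compact hypersurfaces near $Y$ \cite[Theorem 1.3]{K5}. Theorem \ref{thm:bounded} also shows that $C^r$-semipositivity of $[D]$ does not depend on $r\geq0$. This answers the question in \cite[\S5.1]{K3} negatively for K\"ahler $X$.

Assertion $(ii)$ of Theorem \ref{thm:main} is a special case of the next statement, which has a short Hodge-theoretic proof. Under positivity assumptions on a divisor, results of this kind were obtained by Ohsawa \cite{O}, Feklistov \cite{F} and Koike \cite[Theorem 1.4]{K5}; see also \cite{NR}.

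\begin{theorem}\label{thm:hartogs}
Let $X$ be a connected compact K\"ahler manifold and $Y\subsetneq X$ a non-empty connected analytic subset. Hartogs extension holds on $X\setminus Y$ if and only if all holomorphic functions on connected neighborhoods of $Y$ are constant.
\end{theorem}

The arguments of \cite{B,K3,K4,K5} rest on the Levi-flatness of the level sets of a smooth $\psi$. We start from a weak form of this fact: the currents $S=g(\psi)\,d\psi\wedge d^c\psi$ are closed. When $\supp S$ avoids $Y$, an $L^2$ version of the Hodge index theorem gives flatness. That step uses the cut-off technique on complete K\"ahler manifolds as in \cite{NR}; compare \cite{KT}, where pseudoconvex neighborhoods are linearized in the presence of a holomorphic retraction.

The main difficulty is that $\supp S$ may contain $Y$. We bound the degree of the Gauss map of $S$ by means of Kiselman's Legendre transform \cite{Ki}, in a form similar to that of \cite{D2}. We then show that $S$ has no tangencies with a family of discs transversal to $Y$, and that the slices of $\supp S$ move by homeomorphisms. Counting tangencies is an idea from the theory of laminar currents \cite{BLS,Du}, and the last step is modeled on the $\lambda$-lemma \cite{MSS}.

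Section 2 fixes notation and constructs $S$. Section 3 gives a criterion for flatness and proves Theorem \ref{thm:bounded}. Theorem \ref{thm:local} and Corollary \ref{cor:surface} are proved in \S4, and Theorems \ref{thm:hartogs} and \ref{thm:main} in \S5.

\section{Preliminary}

We put $d^c=\frac{\sqrt{-1}}{2\pi}(\delbar-\del)$. The letter $C$ denotes a positive constant which may change from line to line.

\subsection{Known results}

We refer to \cite{D3} for the Skoda--El Mir extension theorem, Siu's theorems on Lelong numbers, and the Bedford--Taylor product $dd^cu\wedge T=dd^c(uT)$ of a locally bounded psh function $u$ and a closed positive current $T$. This product is continuous along decreasing sequences of such functions with locally bounded limit. Such a $u$ lies in $W^{1,2}_{\loc}$, and $dd^cG(u)=G'(u)dd^cu+G''(u)du\wedge d^cu$ for smooth $G$. We also use the following four facts.

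(F1) {\it Minimum principle} \cite{Ki}. Let $U\subset\C^n\times\C$ be a pseudoconvex domain which is invariant under imaginary translations of the last variable $\zeta$ and has connected $\zeta$-slices. If $u$ is psh on $U$ and independent of ${\rm Im}\,\zeta$, then $\inf_\zeta u(\cdot,\zeta)$ is psh or identically $-\infty$.

(F2) {\it Richberg's theorem} (\cite{R}; see also \cite{D1}). If $\rho$ is continuous and $dd^c\rho\geq-C\omega$ for a Hermitian form $\omega$, there is a smooth $\rho'$ with $|\rho'-\rho|\leq1$ and $dd^c\rho'\geq-(C+1)\omega$.

(F3) {\it $L^1$-differentiability} \cite[\S6.1]{EG}. If $u\in W^{1,2}_{\loc}$, then for almost every $x$ the functions $\xi\mapsto(u(x+r\xi)-u(x))/r$ converge to $du_x$ in $L^1_{\loc}$ as $r\to0$.

(F4) {\it Transport of measures.} Put $\Upsilon(r)=r\log(1/r)$ for $r\leq1/e$ and $\Upsilon(r)=1/e$ for $r\geq1/e$. Let $a_t(w)$, $0\leq t\leq1$, be a bounded Borel vector field on $\C$ with $|a_t(w)-a_t(w')|\leq C\Upsilon(|w-w'|)$. By Osgood's criterion it has a flow. The time-one map $\phi$ is a homeomorphism, and $\phi^{\pm1}$ have a modulus of continuity depending only on $C$. Let $\mu_t$ be a weakly continuous family of finite positive measures, supported in a fixed compact set, with $\frac{d}{dt}\int f\,d\mu_t=\int df(a_t)\,d\mu_t$ in the sense of distributions for all test functions $f$. Then $\mu_1=\phi_*\mu_0$, by the superposition principle \cite[Theorem 8.2.1]{AGS}.

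\subsection{Singular metrics and functions of logarithmic growth}\label{ss:log}

Until the end of \S3, $(X,\omega)$ is a connected K\"ahler manifold and $D\neq0$ is an effective divisor with compact connected support $Y$. Let $s$ be the canonical section of $[D]$. Choose a smooth metric $h$ such that $\ell=-\log|s|_h$ is non-negative and vanishes outside a compact set. Its Chern form $\Theta=dd^c\ell+T_D$ has compact support, and $(D^2\cdot\omega^{n-2})=\int\Theta^2\wedge\omega^{n-2}$ does not depend on $h$.

Let $\cL$ be the set of psh functions $\psi$ on $X\setminus Y$ which vanish outside a compact subset of $X$ and satisfy $0\leq\psi\leq\ell+C$ for some $C$. For $\psi\in\cL$, the function $\psi-\ell$ extends to a $\Theta$-psh function on $X$. So $T_\psi=\Theta+dd^c(\psi-\ell)$ is a closed positive current with compact support.

Suppose that $\psi\leq\ell+C$ is psh only on a punctured neighborhood of $Y$. Restrict $\max\{\psi-A,0\}$ to a smaller neighborhood and extend it by zero. For large $A$ this gives an element of $\cL$. If $[D]$ has a flat metric $h_0$ near $Y$, the same construction with $\psi=-\log|s|_{h_0}$ and a regularized maximum shows that $[D]$ is $C^\infty$-semipositive on $X$ (cf.\ \cite{B}). This does not use the K\"ahler form.

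We shall work under the following form of nefness.

\smallskip
$(\ast)$ {\it We have $(D^2\cdot\omega^{n-2})=0$, and for each $\ve>0$ there is a bounded $(\Theta+\ve\omega)$-psh function $f_\ve$ on $X$, supported in a compact set independent of $\ve$.}

\begin{lemma}\label{lem:star}
Condition $(\ast)$ holds under the assumptions of Theorem \ref{thm:bounded}. It also holds if $D=Y$ is non-singular and $N_{Y/X}$ is topologically trivial.
\end{lemma}

\begin{proof}
In the first case there is $\psi\in\cL$ with $\psi-\ell$ bounded, and we take $f_\ve=\psi-\ell$.

In the second case $N_{Y/X}$ has a flat metric, since $Y$ is compact K\"ahler. So we may choose $h$ such that $\Theta$ restricts to zero on $TY$, and then $(Y^2\cdot\omega^{n-2})=0$. Along $Y$, the form $dd^c|s|_h^2$ is semipositive with kernel $TY$. Hence $\ell_A=\ell+A|s|_h^2$ satisfies $dd^c\ell_A\geq-\ve\omega$ on a punctured neighborhood of $Y$ if $A$ is large. The same then holds there for $\ell_{A,\delta}=\frac12\log(1+\delta^2e^{2\ell_A})$. The difference $\ell_{A,\delta}-\ell$ is smooth on $X$, and $\ell_{A,\delta}\to0$ in $C^2_{\loc}(X\setminus Y)$ as $\delta\to0$. Take $f_\ve=\theta\ell_{A,\delta}-\ell$, with $\delta$ small and $\theta$ a fixed cut-off function equal to $1$ near $Y$.
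\end{proof}

\subsection{The closed current attached to a range of levels}

Let $\psi\in\cL$ and $0<b<b'$. Take a smooth function $g\geq0$ on $\R$ with $\{g>0\}=(b,b')$ and $\int g=1$. Define $G$ by $G''=g$ and $G=0$ on $(-\infty,b]$. Put
\begin{equation}\label{eq:S}
\widehat\psi=G(\psi)\in\cL,\qquad S=g(\psi)\,d\psi\wedge d^c\psi .
\end{equation}

\begin{lemma}\label{lem:S}
Assume $(\ast)$.\\
$(i)$ $S$ is a closed positive current on $X$ with $L^1$ coefficients. It satisfies $S\leq T_{\widehat\psi}$ and is supported in the compact set $\{\psi\geq b\}\cup Y$.\\
$(ii)$ $dd^c\psi\wedge S=dd^c\widehat\psi\wedge S=0$ on $X\setminus Y$, and $\int\Theta\wedge S\wedge\omega^{n-2}=0$.\\
$(iii)$ If $S=0$ on a connected open set $W\subset X\setminus Y$ and $\psi<b$ at a point of $W$, then $\psi\leq b$ on $W$.
\end{lemma}

\begin{proof}
We first show that $(dd^c\vp)^2=0$ on $X\setminus Y$ for all $\vp\in\cL$. Let $K\subset X\setminus Y$ be compact. The functions $\vp_j=\max\{\vp-\ell,f_\ve-j\}$ are bounded and $(\Theta+\ve\omega)$-psh, and they equal $\vp-\ell$ near $K$ for large $j$. Fix an open set $U\Subset X$ containing $K$, $\supp\Theta$ and all their supports. By Stokes' theorem,
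\begin{align*}
\int_K(dd^c\vp)^2\wedge\omega^{n-2}
&\leq\int_U(\Theta+\ve\omega+dd^c\vp_j)^2\wedge\omega^{n-2}\\
&=\int_U(\Theta+\ve\omega)^2\wedge\omega^{n-2}=O(\ve).
\end{align*}
This proves the claim. Taking $\vp=(\psi+\widehat\psi)/2$, we get
\begin{equation}\label{eq:zero}
dd^c\psi\wedge dd^c\widehat\psi=(dd^c\widehat\psi)^2=0\quad\text{on }X\setminus Y.
\end{equation}

On $X\setminus Y$ put $T=dd^c\psi$, so that $dd^c\widehat\psi=G'(\psi)T+S$. In particular $S\leq T_{\widehat\psi}$, and $S$ is integrable on $X$. Locally take smooth psh functions $\psi_k\downarrow\psi$. Then
\[
0\leq g(\psi_k)\,d\psi_k\wedge d^c\psi_k\wedge T\leq dd^cG(\psi_k)\wedge T\longrightarrow0
\]
by \eqref{eq:zero}. The Cauchy--Schwarz inequality gives $d(G'(\psi_k)T)=g(\psi_k)d\psi_k\wedge T\to0$. Thus $G'(\psi)T$ and $S$ are closed on $X\setminus Y$, and $S$ is closed on $X$ by the Skoda--El Mir theorem. Since $\{\psi<b\}$ is open, $(i)$ follows.

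The first part of $(ii)$ follows from \eqref{eq:zero}, because $T_{\widehat\psi}-S$ is closed and positive. For any closed positive $(1,1)$-current $T'$ with compact support,
\[
\int\Theta\wedge T'\wedge\omega^{n-2}=\int(\Theta+dd^cf_\ve)\wedge T'\wedge\omega^{n-2}\geq-\ve\int T'\wedge\omega^{n-1},
\]
so the left side is non-negative. Its values for $T'=S$ and $T'=T_{\widehat\psi}-S$ add up to $(D^2\cdot\omega^{n-2})=0$, so both vanish.

In $(iii)$, the function $G'(\psi)\in W^{1,2}_{\loc}(W)$ has zero differential and vanishes on a non-empty open set. Hence $\psi\leq b$ almost everywhere on $W$, and then everywhere by the submean inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:bounded}}

\subsection{A criterion for unitary flatness}

\begin{proposition}\label{prop:crit}
Assume $(\ast)$. Suppose that for every neighborhood $V$ of $Y$ there is $\psi\in\cL$ which vanishes outside a compact subset of $V$ and satisfies $\liminf_{x\to Y}\psi(x)>0$. Then $[D]$ is unitary flat near $Y$.
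\end{proposition}

\begin{proof}
{\it Step 1: a pseudoconvex neighborhood.} Take $V\Subset X$ with $V\neq X$, and a corresponding $\psi$. Define $S$ by \eqref{eq:S} with $0<b<b'<\liminf_{x\to Y}\psi(x)$. Then $\supp S\subset V\setminus Y$. Let $W$ be the component of $X\setminus\supp S$ containing $Y$. By Lemma \ref{lem:S} $(iii)$, $\psi\geq b$ on $W\setminus Y$. Hence $W\subset V$, and in particular $S\neq0$.

For a coordinate ball $B$, the set $B\setminus\supp S$ is pseudoconvex. We recall the standard reason. If a potential of $S$ is pluriharmonic on a Hartogs figure, its restriction extends to a pluriharmonic function on the hull. This extension dominates the potential by the maximum principle on discs. The two agree on an open set, so they coincide. It follows that $W\cap B$ is pseudoconvex.

{\it Step 2: a complete K\"ahler metric on $W$.} Choose finitely many coordinate balls $B_j''\Subset B_j'\Subset B_j$ such that the $B_j''$ cover $\overline W$. Take cut-off functions $\theta_j\in C_c^\infty(B_j')$ equal to $1$ on $B_j''$. Let $\delta_j$ be the Euclidean distance to the boundary of $W\cap B_j$. The function $-\log\delta_j$ is psh, and on $W\cap B_j'$ it differs from $-\log\dist(\cdot,\del W)$ by a bounded function. For large $A$,
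\[
x\longmapsto\max\{-\log\delta_j(x)+A\theta_j(x)\mid j\text{ with }x\in B_j'\}
\]
is therefore a continuous exhaustion function of $W$ with $dd^c\geq-C\omega$. By (F2) there is a smooth exhaustion function $\rho\geq1$ with $dd^c\rho\geq-C'\omega$. The K\"ahler form
\[
\omega'=(C'+1)\omega+dd^c(\rho-\log\rho)\geq\omega+d\log\rho\wedge d^c\log\rho
\]
is complete on $W$.

{\it Step 3: the index argument.} Apply the first paragraph of Step 1 again, with $W$ in place of $V$. From now on $S\neq0$ denotes the resulting current, which has compact support in $W\setminus Y$. Its local potentials are locally bounded, because $S\leq dd^c\widehat\psi$ off $Y$. Patching them, we write $S=S_0+dd^c\vp$, where $S_0$ is smooth, $\vp$ is bounded, and both have compact support in $W\setminus Y$.

Choose $h$ such that $\Theta$ is supported in $W\setminus\supp S_0$. Take $c>0$ such that $\Xi=\Theta-cS_0$ satisfies $\int\Xi\wedge\omega'^{\,n-1}=0$. By Stokes' theorem and $(\ast)$,
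\[
\int\Xi^2\wedge\omega'^{\,n-2}=c^2\int S\wedge S\wedge\omega'^{\,n-2}\geq0 .
\]
The functional $f\mapsto\int f\,\Xi\wedge\omega'^{\,n-1}$ is continuous on the Hilbert space $\{f\mid df\in L^2(W,\omega')\}/\R$. This follows from the Poincar\'e inequality on a smooth relatively compact domain containing $\supp\Xi$. By the Riesz theorem and elliptic regularity, there is a smooth real $f$ with $df\in L^2$ such that $\beta=\Xi-dd^cf$ is primitive. Thus $\beta^2\wedge\omega'^{\,n-2}=-c_n|\beta|^2\omega'^{\,n}$ with $c_n>0$.

By completeness there are cut-off functions $\theta\in C_c^\infty(W)$, equal to $1$ on any given compact set containing $\supp\Xi$, with $\sup|d\theta|$ arbitrarily small. Stokes' theorem gives
\[
\int\theta^2\beta^2\wedge\omega'^{\,n-2}=\int\Xi^2\wedge\omega'^{\,n-2}+2\int\theta\,d\theta\wedge d^cf\wedge\beta\wedge\omega'^{\,n-2}.
\]
Hence $\|\theta\beta\|_{L^2}\leq C\sup|d\theta|\cdot\|df\|_{L^2}$, and so $\beta=0$. Therefore $\Theta=dd^cf$ near $Y$, and $[D]$ has a flat metric there.
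\end{proof}

\subsection{End of the proof}
We may assume that $X$ is connected. By \S\ref{ss:log} there is $\psi\in\cL$ with $\psi-\ell$ bounded. Lemma \ref{lem:star} gives $(\ast)$, and the functions $\max\{\psi-A,0\}$ with $A$ large satisfy the hypothesis of Proposition \ref{prop:crit}. So $[D]$ is unitary flat near $Y$, and it is $C^\infty$-semipositive by \S\ref{ss:log}. \qed

\section{Proofs of Theorem \ref{thm:local} and Corollary \ref{cor:surface}}

\subsection{Reduction and set-up}

Let $X$ and $Y$ be as in Theorem \ref{thm:local}, with $X$ connected. We use \S2 with $D=Y$, and choose $h$ such that $\Theta$ restricts to zero on $TY$. Most of this section is devoted to the following statement.

\begin{proposition}\label{prop:barrier}
Let $\psi\in\cL$ be unbounded and let $V_0$ be a neighborhood of $Y$. For every sufficiently large $b$ there is a compact neighborhood $I\subset V_0$ of $Y$ with $\psi\geq b$ on $\del I$.
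\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:local}, assuming Proposition \ref{prop:barrier}]
We saw $(ii)\Rightarrow(iii)$ in \S\ref{ss:log}. For $(iii)\Rightarrow(i)$, take $-\log|s|$ for a semipositive metric.

Assume $(i)$. Rescaling and truncating give an unbounded $\psi\in\cL$. Take $b$ and $I$ as in the proposition. Define $\psi'=\max\{\psi,b\}$ on $I\setminus Y$ and $\psi'=\psi$ outside $I$. This function is upper semicontinuous, and it is psh off $\del I$. On $\del I$ it satisfies the submean inequality, because $\psi'=\psi$ there and $\psi'\geq\psi$ everywhere. So $\max\{\psi'-b+1,0\}$ belongs to $\cL$ and is at least $1$ near $Y$. For large $b$ it vanishes outside a compact subset of $V_0$. Lemma \ref{lem:star} and Proposition \ref{prop:crit} give $(ii)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surface}]
By \S\ref{ss:log} it suffices to find a K\"ahler neighborhood of $Y$. A disc transversal to $Y$ defines a line bundle on a thin neighborhood, of degree $1$ on $Y$. Give it a metric whose curvature is positive on $TY$, and add a large multiple of $dd^c|s|_h^2$ to the curvature form.
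\end{proof}

A holomorphic retraction onto $Y$ need not exist. We use a smooth one with holomorphic fibers, a device which also appears in \cite{CFSTZ}.

\begin{lemma}\label{lem:chart}
Each point of $Y$ is the origin of coordinates $(z,w)\in\C^{n-1}\times\C$ with $Y=\{w=0\}$, defined near the closure of $\cB=\{|z|<4,\ |w|<1\}$, for which the following exist on a neighborhood $V$ of $Y\cup\overline{\cB}$.\\
$(i)$ A smooth submersive retraction $\pi\colon V\to Y$ whose fibers are complex curves, with $\pi(z,w)=(z,0)$ on $\cB$.\\
$(ii)$ A nowhere vanishing smooth $(1,0)$-vector field $e$ tangent to the fibers, with $e=\del/\del w$ on $\cB$.\\
Moreover, on $V$, the form $dd^c|s|_h^2$ is positive on $\C e$, and the $(n-2,n-2)$-part of $\pi^*(\omega|_Y)^{n-2}$ is strictly positive on $TX/\C e$.
\end{lemma}

\begin{proof}
Consider smooth families, indexed by $y$ in an open subset of $Y$, of germs of holomorphic discs transversal to $Y$ at $y$. In any chart $(z',w')$ with $Y=\{w'=0\}$, such a family is given by $z'=z'(y)+a(y,w')$, where $a$ is smooth, holomorphic in $w'$, and $a(y,0)=0$. These conditions are preserved when $a$ is multiplied by a cut-off function of $y$. So a family given near a compact subset of $Y$ can be extended over one more chart without change near that subset.

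Start with the discs $\{z=\text{constant}\}$ near $\{|z|\leq5,\ w=0\}$ and extend over finitely many charts to all of $Y$. By the inverse function theorem, the discs are the fibers of a retraction $\pi$ of a tubular neighborhood $V$. The complex line bundle $\ker d\pi$ restricts to $N_{Y/X}$ on $Y$, so it has a nowhere vanishing section. For $|z|<5$ this section has the form $\exp(f)\,\del/\del w$. Multiplying it by $\exp(-\theta f)$, for a cut-off function $\theta$, gives $e$.

The last two conditions hold along $Y$, where $d\pi$ is complex linear. So they hold after shrinking $V$. Finally rescale $w$.
\end{proof}

We call these charts {\it adapted}, and fix finitely many of them whose subsets $\{|z|<1/2\}$ cover $Y$. Fix an unbounded $\psi\in\cL$. The compact set $\{\psi\geq b\}\cup Y$ shrinks to $Y$ as $b\to\infty$. Take $b$ so large that, for each chart, this set lies in $V$ and meets $\cB$ only where $|w|<1/8$. Define $\widehat\psi$ and $S$ by \eqref{eq:S} with $b'=b+1$. Constants may depend on all these data.

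We also fix a smooth function $\chi$ on $\R$ with $\chi=0$ on $(-\infty,1]$, $\chi'>0$ on $(1,2)$ and $\chi=1$ on $[2,\infty)$.

\subsection{Differentiation along $S$}

The measure $\nu=S\wedge\omega^{n-1}$ is finite and absolutely continuous. At $\nu$-almost every $x$ we have $\del\psi(x)\neq0$; let $H_x$ be the complex hyperplane $\ker\del\psi(x)$. For a form $\beta$ at $x$, the product $\beta\wedge S$ and the restriction $\beta|_{H_x}$ determine each other. We write $|\beta|_H$ for the norm of this restriction.

Let $\cW$ be the space of $L^2(\nu)$-limits $f$ of smooth functions $f_k$ such that $df_k|_H$ converges in $L^2(\nu)$. The limit $d_Sf$ of $df_k|_H$ satisfies $d(fS)=d_Sf\wedge S$, so it depends only on $f$. We define $d_S^cf$ likewise, and $\cW_{\loc}$ by means of cut-off functions. The following properties and their local versions hold.

(W1) If $f_k\in\cW$ converge to $f$ in $L^2(\nu)$ and $d_Sf_k$ is bounded in $L^2(\nu)$, then $f\in\cW$ and $d_Sf_k\to d_Sf$ weakly.

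(W2) A smooth function of finitely many bounded elements of $\cW$ lies in $\cW$, and the chain rule holds.

(W3) For $f,f'\in\cW$, we have $d(f\,d_Sf'\wedge S)=d_Sf\wedge d_Sf'\wedge S$.

\noindent
Indeed, the graph of $d_S$ is a closed, hence weakly closed, subspace, which gives (W1). The other two follow by approximation.

\begin{lemma}\label{lem:ell}
$\int|d\ell|_H^2\,d\nu<\infty$.
\end{lemma}

\begin{proof}
Apply Stokes' theorem to the smooth form $(1-\chi(\ell-\tau))\,d^c\ell$. With Lemma \ref{lem:S} $(ii)$, this gives
\[
\int\chi'(\ell-\tau)\,d\ell\wedge d^c\ell\wedge S\wedge\omega^{n-2}=-\int\chi(\ell-\tau)\,\Theta\wedge S\wedge\omega^{n-2}.
\]
Hence $E(\tau)=\int_{\{\tau\leq\ell\leq\tau+1\}}|d\ell|_H^2\,d\nu$ is at most $C\int_{\{\ell\geq\tau-1\}}|\Theta|_H\,d\nu$. In particular $E$ is bounded. Since $\Theta$ vanishes on $TY$, near $Y$ we have
\[
|\Theta|_H\leq C(|w|+|dw|_H)\leq C\exp(-\ell)(1+|d\ell|_H).
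\]
Inserting this and using the boundedness of $E$, we get $E(\tau)\leq C\exp(-\tau)$.
\end{proof}

Put $\chi_R=1-\chi(\ell/R)$. The function $|d\chi_R|_H+|dd^c\chi_R|_H$ is supported in $\{R\leq\ell\leq2R\}$ and is at most $CR^{-1}(1+|d\ell|_H^2)$. So, as $R\to\infty$,
\begin{equation}\label{eq:cutoff}
\int(1+\ell)\bigl(|d\chi_R|_H+|dd^c\chi_R|_H\bigr)d\nu\to0,\qquad\int|d\chi_R|_H^2\,d\nu\to0 .
\end{equation}
By (W1) applied to $\chi_Rf$, a bounded $f\in\cW_{\loc}(U\setminus Y)$ with $d_Sf\in L^2_{\loc}(U,\nu)$ lies in $\cW_{\loc}(U)$.

\subsection{The Gauss map and its degree}

Let $p\colon P\to X$ be the bundle of lines in the holomorphic cotangent bundle. The {\it Gauss map} $\gamma(x)=[\del\psi(x)]\in P$ is defined $\nu$-almost everywhere.

Cover $\supp S$ by finitely many balls $B_j$, each relatively compact in a coordinate chart on which $Y$ has a defining function $w_j$. Take $\theta_j\in C_c^\infty(B_j)$ with $\theta_j\geq0$ and $\sum\theta_j=1$ near $\supp S$. Let $|\eta|_j$ be the Euclidean norm of a covector $\eta$ in the $j$-th chart. Choose a smooth metric on the tautological line bundle of $P$ such that $\log\|\eta\|=\sum\theta_j\log|\eta|_j$ over a neighborhood of $\supp S$. With $\eta$ a local holomorphic frame of this bundle, put
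\[
\varpi=dd^c\log\|\eta\|,\qquad\varpi_j=dd^c\log|\eta|_j,\qquad\Phi_j=\log(|\eta|_j/\|\eta\|).
\]
The form $\varpi$ is positive on the fibers of $p$.

\begin{proposition}\label{prop:gauss}
$(i)$ For every $F\in C^\infty(P)$ we have $F\circ\gamma\in\cW$. There are complex linear maps $d_S\gamma\colon H_x\to T_{\gamma(x)}P$, with norm in $L^2(\nu)$, such that $d_S(F\circ\gamma)=dF\circ d_S\gamma$. If $\gamma^*$ denotes the pull-back by these maps, then for every smooth $1$-form $\beta$ on $P$,
\begin{equation}\label{eq:stokes}
d(\gamma^*\beta\wedge S)=\gamma^*d\beta\wedge S,\qquad dd^c((F\circ\gamma)S)=\gamma^*dd^cF\wedge S .
\end{equation}
$(ii)$ Let $\Omega$ be a smooth closed real $(2n-4)$-form near $\supp S$ whose $(n-2,n-2)$-part $\Omega_0$ is strongly positive (possibly degenerate). Then
\[
\int\gamma^*\varpi\wedge S\wedge\Omega\leq0 .
\]
\end{proposition}

\begin{proof}
Note that $d\Omega=0$ implies $dd^c\Omega_0=0$, and that $\Omega=\omega^{n-2}$ is allowed.

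{\it Step 1: approximation of $\log|\del\psi|$.} Fix $0<\delta<1$. For $\lambda=1,\dots,n$ put $N_\lambda(\eta)=(|\eta_\lambda|^2+\delta^2|\eta|^2)^{1/2}$. Let $E_\lambda\subset\C^n$ be the closed ellipsoid with $\sup_{\xi\in E_\lambda}|\eta(\xi)|=N_\lambda(\eta)$. Choose $r_0>0$ such that, for $x\in B_j\setminus Y$, the ball of radius $2r_0|w_j(x)|$ about $x$ lies in the chart, misses $Y$, and satisfies $\ell\leq\ell(x)+1$. For $c>0$ and $x\in B_j\setminus Y$ define
\[
M_{j\lambda}(x,r)=\sup_{x+rE_\lambda}\psi,\qquad
u_{j\lambda}(x)=\inf_{0<r<r_0|w_j(x)|}\Bigl(\frac{M_{j\lambda}(x,r)}{c}-\log\frac rc\Bigr).
\]
We claim:

(a) $u_{j\lambda}$ is psh, and $|u_{j\lambda}-\psi/c|\leq C_c(1+\ell)$.

(b) $|u_{j\lambda}-u_{k\mu}|\leq C_\delta$ on $(B_j\cap B_k)\setminus Y$, with $C_\delta$ independent of $c$.

(c) $u_{j\lambda}-\psi/c\to1+\log(2N_\lambda(\del\psi))$ $\nu$-almost everywhere as $c\to0$.

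The function $M_{j\lambda}(x,|\exp\zeta|)$ is psh in $(x,\zeta)$ on the pseudoconvex domain ${\rm Re}\,\zeta<\log(r_0|w_j(x)|)$. So (a) follows from (F1) and the bounds $0\leq\psi\leq M_{j\lambda}\leq\ell+C$.

For (b), the changes of coordinates are bi-Lipschitz and $|w_j|$, $|w_k|$ are comparable. So there is $A=A(\delta)$ such that, whenever $r$ is admissible for $u_{k\mu}(x)$, the radius $r/A$ is admissible for $u_{j\lambda}(x)$ and $M_{j\lambda}(x,r/A)\leq M_{k\mu}(x,r)$. Thus $u_{j\lambda}\leq u_{k\mu}+\log A$.

For (c), take $x$ as in (F3) with $\del\psi(x)\neq0$. The difference quotients in (F3) are psh. By Hartogs' lemma and $L^1$ convergence, their suprema over $E_\lambda$ converge to $a=\sup_{E_\lambda}d\psi_x=2N_\lambda(\del\psi(x))>0$. Hence
\[
c^{-1}\bigl(M_{j\lambda}(x,ct)-\psi(x)\bigr)-\log t\longrightarrow at-\log t\qquad(t>0).
\]
These functions are convex in $\log t$, and the limit tends to $+\infty$ at both ends. So the infima converge to $1+\log a$.

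{\it Step 2: an energy estimate.} Put
\[
u_j=\tfrac12\log\textstyle\sum_\lambda\exp(2u_{j\lambda}),\qquad q_{j\lambda}=\exp(u_{j\lambda}-u_j).
\]
Since $\sum_\lambda q_{j\lambda}^2=1$, for smooth $u_{j\lambda}$ one has
\begin{equation}\label{eq:logsum}
dd^cu_j=\sum_\lambda q_{j\lambda}^2\,dd^cu_{j\lambda}+2\sum_\lambda dq_{j\lambda}\wedge d^cq_{j\lambda}.
\end{equation}
Apply this to decreasing smooth psh approximations of the $u_{j\lambda}$. Wedging with $S\wedge\omega^{n-2}$ and using (W1), we find $q_{j\lambda}\in\cW_{\loc}(B_j\setminus Y)$. Weak lower semicontinuity then gives
\begin{equation}\label{eq:localenergy}
2\sum_\lambda d_Sq_{j\lambda}\wedge d_S^cq_{j\lambda}\wedge S\wedge\Omega_0\leq dd^cu_j\wedge S\wedge\Omega_0\quad\text{on }B_j\setminus Y.
\end{equation}

Put $f_j=u_j-\psi/c$ and $f=\sum\theta_jf_j$. By Lemma \ref{lem:S} $(ii)$, $dd^cu_j\wedge S=dd^c(f_jS)$. Therefore
\begin{align*}
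&\sum_j\int\chi_R\theta_j\,dd^cu_j\wedge S\wedge\Omega_0\\
&\qquad=\sum_j\int(f_j-f)\,S\wedge dd^c(\chi_R\theta_j\Omega_0)+\int f\,S\wedge dd^c(\chi_R\Omega_0).
\end{align*}
Let $R\to\infty$. The last term tends to $0$ by (a), \eqref{eq:cutoff} and $dd^c\Omega_0=0$. The functions $f_j-f$ are bounded by (b). So \eqref{eq:cutoff} and \eqref{eq:localenergy} give
\[
2\sum_{j,\lambda}\int\theta_j\,d_Sq_{j\lambda}\wedge d_S^cq_{j\lambda}\wedge S\wedge\Omega_0\leq\sum_j\int(f_j-f)\,S\wedge dd^c(\theta_j\Omega_0).
\]
The case $\Omega=\omega^{n-2}$ shows that $q_{j\lambda}\in\cW_{\loc}(\{\theta_j>0\})$.

Now let $c\to0$ and then $\delta\to0$. By (b) and (c), $f_j-f$ converges boundedly to $\Phi_j\circ\gamma$ in the first limit, for every $\delta$. In the two limits $q_{j\lambda}$ converges boundedly to $Q_{j\lambda}\circ\gamma$, where $Q_{j\lambda}=|\eta_\lambda|/|\eta|_j$. By (W1), $Q_{j\lambda}\circ\gamma\in\cW_{\loc}(\{\theta_j>0\})$, and
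\begin{equation}\label{eq:energy}
\begin{split}
2\sum_{j,\lambda}\int\theta_j\,d_S(Q_{j\lambda}\circ\gamma)&\wedge d_S^c(Q_{j\lambda}\circ\gamma)\wedge S\wedge\Omega_0\\
&\leq\sum_j\int(\Phi_j\circ\gamma)\,S\wedge dd^c(\theta_j\Omega_0).
\end{split}
\end{equation}

{\it Step 3: proof of $(i)$.} Step 2 remains valid after any unitary change of the coordinates of $B_j$. By (W2) and polarization, all the functions $(\eta_\lambda\overline{\eta_\mu}/|\eta|_j^2)\circ\gamma$ lie in $\cW_{\loc}(\{\theta_j>0\})$. The functions $\eta_\lambda\overline{\eta_\mu}/|\eta|_j^2$, with the coordinates of $B_j$, embed $p^{-1}(B_j)$ in a Euclidean space. So (W2) gives $F\circ\gamma\in\cW$ and a real linear differential $d_S\gamma$ with norm in $L^2(\nu)$. The chain rule, applied to local equations of the embedded manifold, shows that $d_S\gamma$ takes values in $TP$. Also, $dp\circ d_S\gamma$ is the inclusion of $H$. Writing $\beta$ as a finite sum of forms $F\,dF'$, we get the first formula of \eqref{eq:stokes} from (W3).

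Cover $P$ by charts $(z,w,v)$ in which $v\in\C^{n-1}$ represents the covector $\vartheta=dw-\sum v_\lambda dz_\lambda$. Regard $\vartheta$ as a $1$-form on such a chart. Then $\gamma^*(F\vartheta)=0$ for every cut-off function $F$. By the formula just proved, $\sum\gamma^*dv_\lambda\wedge dz_\lambda=0$ on $H$ at almost every point mapped into the chart. The $dz_\lambda|_H$ form a basis of the $(1,0)$-forms on $H$, so each $\gamma^*dv_\lambda$ has type $(1,0)$. Thus $d_S\gamma$ is complex linear. The second formula of \eqref{eq:stokes} follows by taking $\beta=d^cF$.

{\it Step 4: proof of $(ii)$.} By Fubini's theorem, after a generic unitary change of coordinates all $Q_{j\lambda}\circ\gamma$ are non-zero $\nu$-almost everywhere. Where all $\eta_\lambda\neq0$, formula \eqref{eq:logsum} for the functions $\log|\eta_\lambda|$ reads $\varpi_j=2\sum_\lambda dQ_{j\lambda}\wedge d^cQ_{j\lambda}$. With \eqref{eq:stokes}, inequality \eqref{eq:energy} becomes
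\[
\sum_j\int\theta_j\,\gamma^*\varpi_j\wedge S\wedge\Omega_0\leq\sum_j\int\theta_j\,\gamma^*(\varpi_j-\varpi)\wedge S\wedge\Omega_0 .
\]
All terms are finite, and $\gamma^*\varpi\wedge S$ has bidegree $(2,2)$. This proves $(ii)$.
\end{proof}

\subsection{Absence of tangencies}

Fix an adapted chart $\cB$ with its $\pi$ and $e$, and put $\Omega=\pi^*(\omega|_Y)^{n-2}$. On the $(n-1)$-dimensional space $TX/\C e$, positive $(n-2,n-2)$-forms are strongly positive. So Proposition \ref{prop:gauss} $(ii)$ applies to $\Omega$.

Multiply $\|\cdot\|$ by $\exp(A|s|_h^2)$. This does not change $\int\gamma^*\varpi\wedge S\wedge\Omega$. For large $A$, the new $\varpi$ is positive definite on $(dp)^{-1}(\C e)$ over $\supp S$. Define functions on $P$, with values in $(-\infty,+\infty]$, by
\[
t=\log\frac{\|\eta\|}{|\eta(e)|},\qquad t_\tau=\int_0^{t-\tau}\chi(y)\,dy .
\]
Thus $t_\tau\geq0$, $t_\tau=0$ where $t\leq\tau+1$, and $t_\tau-t$ is constant where $\tau+2\leq t<\infty$.

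\begin{lemma}\label{lem:tangency}
On $\cB$ we have $\del\psi/\del w\neq0$ $\nu$-almost everywhere, and
\[
\lim_{\tau\to\infty}\int_{\cB}\bigl|\gamma^*dd^ct_\tau\wedge S\wedge(dd^c|z|^2)^{n-2}\bigr|=0 .
\]
\end{lemma}

\begin{proof}
On $\{t<\infty\}$ consider the real $1$-form
\[
\beta=d^c\log\|\eta\|-\frac{1}{2\pi}\,d\arg\eta(e)=d^ct+\beta',\qquad
\beta'=-\frac1\pi\,{\rm Im}\,\frac{\eta(\delbar e)}{\eta(e)} .
\]
It does not depend on the frame $\eta$, and $d\beta=\varpi$. The form $(1-\chi(t-\tau))\beta$ is smooth on $p^{-1}(V)$. So \eqref{eq:stokes} and Proposition \ref{prop:gauss} $(ii)$ give
\begin{equation}\label{eq:thom}
\int\gamma^*\bigl(\chi(t-\tau)\varpi\bigr)\wedge S\wedge\Omega+\int\gamma^*\bigl(\chi'(t-\tau)\,dt\wedge\beta\bigr)\wedge S\wedge\Omega\leq0 .
\end{equation}
Put $\Lambda=1+|d_S\gamma|\in L^2(\nu)$. We claim that, where $t\circ\gamma$ is large and finite,
\begin{equation}\label{eq:lower}
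\gamma^*(dt\wedge\beta)\wedge S\wedge\Omega\geq-C\Lambda^2\nu .
\end{equation}

At such a point let $\eta$ be a unit covector with kernel $H$, and let $\sigma=|\eta(e)|$, which is small. Identify real tangent vectors with $(1,0)$-vectors, and write $J$ for the complex structure. Let $e_1$ be the orthogonal projection of $e$ to $H$, so that $e-e_1=O(\sigma)$. The orthogonal complement of $\C e_1$ in $H$ is $H'=H\cap e^\perp$. By Lemma \ref{lem:chart}, $\Omega|_{H'}$ is positive and comparable to the volume form. Moreover $e$ and $Je$ lie in the kernel of $\Omega$. So each insertion of $e_1$ or $Je_1$ into $\Omega$ contributes a factor $O(\sigma)$.

For a covector $a$ on $H$, let $|a|_1$ be the norm of its restriction to $\C e_1$. By the preceding remarks, for real covectors $a,a'$ the density of $a\wedge a'\wedge S\wedge\Omega$ with respect to $\nu$ is
\begin{equation}\label{eq:linalg}
c_0\,(a\wedge a')(e_1,Je_1)+O\bigl(\sigma|a|_1|a'|+\sigma|a||a'|_1+\sigma^2|a||a'|\bigr),
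\end{equation}
where $C^{-1}\leq c_0\leq C$. Take $a=\gamma^*dt$ and $a'=\gamma^*\beta$. Then $|a|,|a'|\leq C\Lambda/\sigma$.

Along a fiber of $\pi$, the line bundle $\C e$ is the tangent bundle of a complex curve, hence a holomorphic subbundle of $TX$. Thus $(\delbar e)(\overline e)\in\C e$, and $\eta((\delbar e)(\overline{e_1}))=O(\sigma)$. It follows that $|\gamma^*\beta'|_1\leq C$. Since $d_S\gamma$ is complex linear, we obtain
\[
(a\wedge a')(e_1,Je_1)\geq C^{-1}|a|_1^2-C|a|_1,\qquad|a'|_1\leq C(|a|_1+1).
\]
So \eqref{eq:linalg} is at least $C^{-1}|a|_1^2-C|a|_1\Lambda-C\Lambda^2$, which proves \eqref{eq:lower}.

The second integrand of \eqref{eq:thom} is carried by $\{\tau+1\leq t\circ\gamma\leq\tau+2\}$. By \eqref{eq:lower}, the integral of its negative part tends to $0$. The first integral converges to the integral of $\gamma^*\varpi\wedge S\wedge\Omega$ over $Z=\{t\circ\gamma=\infty\}$. On $Z$ we have $e\in H$, and the density is a positive multiple of $\varpi(d_S\gamma(e),Jd_S\gamma(e))$. This is positive, because $d_S\gamma(e)$ projects to $e$. Hence \eqref{eq:thom} forces $\nu(Z)=0$, and forces the second integrand to tend to $0$ in total variation.

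On $\cB$ we have $\beta'=0$, so
\[
dd^ct_\tau=\chi(t-\tau)\varpi+\chi'(t-\tau)\,dt\wedge d^ct .
\]
The contribution of the first term tends to $0$ by dominated convergence. The second term is semipositive, and $(dd^c|z|^2)^{n-2}\leq C\Omega$ on $\cB$. So its contribution also tends to $0$.
\end{proof}

\subsection{A Schwarz lemma for the slope}

We stay in the chart $\cB$. By Lemma \ref{lem:tangency},
\[
S=\rho\,\tfrac{\sqrt{-1}}2\,\vartheta\wedge\overline\vartheta,\qquad\vartheta=dw-\textstyle\sum v_\lambda dz_\lambda,
\]
where $v_\lambda=-\psi_{z_\lambda}/\psi_w$ and $\rho=\frac2\pi g(\psi)|\psi_w|^2$. Let $m$ be the measure on $\cB$ with density $\rho$, and $\mu_z$ the measure on $\C$ with density $\rho(z,\cdot)$. They are supported in $\{|w|\leq1/8\}$, and $\nu$ is comparable to $(1+|v|^2)m$. Hence the vectors
\[
\xi_\lambda=d_S\gamma(\del/\del z_\lambda+v_\lambda\,\del/\del w)
\]
have norm in $L^2(m)$.

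For a smooth function $F$ on $P$, write $\mathcal HF$ for its Levi form and put $F_*(z)=\int F\circ\gamma\,d\mu_z$. Pushing the formulas of Proposition \ref{prop:gauss} $(i)$ forward by the projection to $z$, we get
\begin{equation}\label{eq:push}
\frac{\del F_*}{\del z_\lambda}=\int\del F(\xi_\lambda)\,d\mu_z,\qquad
\frac{\del^2F_*}{\del z_\lambda\del\overline{z_\lambda}}=\int\mathcal HF(\xi_\lambda)\,d\mu_z
\end{equation}
as distributions. The case $F=1$ shows that $\mu_z(\C)$ is almost everywhere constant. So $F_*$ is bounded, and the two derivatives in \eqref{eq:push} lie in $L^2$ and $L^1$ respectively.

We now consider pairs of points in one fiber. Let $m_2$ be the measure with density $\rho(z,w)\rho(z,w')$, and put $v'=v(z,w')$. Through $(z,w,w')\mapsto(z,w,v,w',v')$, we regard $m_2$ as a measure on
\[
P_2=\{|z|<4\}\times\bigl(\{|w|<1/4\}\times\mathbb P^{n-1}\bigr)^2 .
\]
The vectors $\xi_\lambda(z,w)$ and $\xi_\lambda(z,w')$ have the same $z$-component. So they define a tangent vector $Z_\lambda$ of $P_2$, with norm in $L^2(m_2)$. For a smooth function $F$ on an open subset of $P_2$ put
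\[
\nabla F=(\del F(Z_\lambda))_\lambda\in\C^{n-1},\qquad\Delta F=\textstyle\sum_\lambda\mathcal HF(Z_\lambda).
\]
These obey the usual chain rules, and $\Delta F\geq0$ if $F$ is psh. We have $\nabla w=v$ and $\nabla w'=v'$. Furthermore,
\begin{equation}\label{eq:green}
\int\Delta F\,dm_2=0\quad\text{for all $F\in C^\infty(P_2)$ vanishing on }\{|z|\geq3\}.
\end{equation}
Indeed, by $C^2$ approximation it suffices to treat $F=F^1(z,w,v)F^2(w',v')$, with $F^1$ compactly supported in $z$. By \eqref{eq:push} and the Leibniz rule, the integral of $\Delta F$ over $(w,w')$ is $\sum_\lambda\del^2(F^1_*F^2_*)/\del z_\lambda\del\overline{z_\lambda}$, which has integral zero. The Leibniz rule is justified by mollification and the integrability noted after \eqref{eq:push}.

The next lemma is an integral version of Ahlfors' proof of the Schwarz lemma for maps to the punctured disc.

\begin{lemma}\label{lem:schwarz}
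Let $f=w$ or $f=w-w'$. Let $\zeta(z,w,w')$ be a continuous function on $P_2$ with values in $[-\infty,\infty)$, smooth where it is finite, with $\zeta\leq0$ for $|z|\geq3$. Assume that $|\nabla\zeta|^2-\zeta\Delta\zeta\leq C_1$ holds $m_2$-almost everywhere on $\{\zeta>0\}$ for some $C_1>0$, and that
\begin{equation}\label{eq:nozero}
\lim_{\ve\to0}\ \ve^{-2}\int_{\{\zeta>0,\ |f|\leq\ve\}}|\nabla f|^2\,dm_2=0 .
\end{equation}
Then $\zeta|\nabla f|\leq\sqrt{8C_1}\,|f|\log(1/|f|)$ holds $m_2$-almost everywhere on $\{\zeta>0\}$.
\end{lemma}

\begin{proof}
Let $L_1$ be a smooth radial subharmonic function on $\C$ equal to $\log|\cdot|$ outside the unit disc. For $\ve<1/4$ put $L=\log\ve+L_1(f/\ve)$. Then $L<0$ on $P_2$, and $L<-1$ on the support of $m_2$. Write $t_\tau'$ for $t_\tau$ evaluated at $(z,w',v')$. On $\{\zeta>0\}$ put
\[
Q=\frac{|\nabla f|}{|L|\exp L},\qquad\Gamma=\log\frac{\zeta Q}{\sqrt{8C_1}}-t_\tau-t_\tau' ,
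\]
and put $\Gamma=-\infty$ elsewhere. Here $\nabla f$ is the function $v$ or $v-v'$.

Both $|\nabla f|^2(1+|v|^2)^{-1}(1+|v'|^2)^{-1}$ and $(1+|v|^2)\exp(-2t_\tau)$ extend smoothly to $P_2$. So $\exp(2\Gamma)$ is continuous on $P_2$ and smooth where it is positive. Let $\Psi$ be a smooth convex function with $\Psi=0$ on $(-\infty,0]$ and $0<\Psi'\leq1$ on $(0,\infty)$. Then \eqref{eq:green} applies to $\Psi(\Gamma)$ and gives $\int\Psi'(\Gamma)\Delta\Gamma\,dm_2\leq0$.

The functions $\log|\nabla f|$ and $L$ are psh. Hence on $\{\Gamma>0\}$,
\[
\Delta\Gamma\geq\frac{|\nabla L|^2}{L^2}-\frac{C_1}{\zeta^2}-\Delta L-|\Delta t_\tau|-|\Delta t_\tau'|,\qquad\frac{C_1}{\zeta^2}\leq\frac{Q^2}{8}.
\]
Where $|f|>\ve$, we have $\Delta L=0$ and $|\nabla L|^2/L^2=Q^2/4$. Where $|f|\leq\ve$, we have $Q^2+\Delta L\leq C\ve^{-2}|\nabla f|^2$. Therefore
\[
\int_{\{|f|>\ve\}}\Psi'(\Gamma)Q^2\,dm_2\leq C\int|\Delta t_\tau|\,dm+\frac{C}{\ve^{2}}\int_{\{\zeta>0,\ |f|\leq\ve\}}|\nabla f|^2\,dm_2 .
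\]
As $\tau\to\infty$ and $\ve\to0$, the right side tends to $0$ by Lemma \ref{lem:tangency} and \eqref{eq:nozero}. At almost every point $f\neq0$, so eventually $L=\log|f|$ and $t_\tau=t_\tau'=0$ there. Fatou's lemma gives the assertion.
\end{proof}

\begin{proposition}\label{prop:loglip}
For $m_2$-almost every $(z,w,w')$ with $|z|<1$,
\[
|v|\leq C\Upsilon(|w|),\qquad|v-v'|\leq C\Upsilon(|w-w'|).
\]
\end{proposition}

\begin{proof}
First take $f=w$ and $\zeta=1-|z|^2/9$. By Lemma \ref{lem:ell}, $|v/w|^2\in L^1(m)$, which implies \eqref{eq:nozero}. So the first inequality holds for $|z|<2$.

Next take $f=w-w'$ and $\zeta=1-|z|^2/4+R^{-1}\log|ww'|$. On $\{\zeta>0\}$ we have $|z|<2$ and $|w|,|w'|>\exp(-R)$. By the first inequality, $|\nabla\zeta|$ is bounded there independently of $R$. Also $\Delta\zeta=-(n-1)/4$. So $C_1$ can be chosen independently of $R$. It suffices to check \eqref{eq:nozero} for each $R$, and then to let $R\to\infty$.

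Let $\kappa$ be a smooth, radial, compactly supported probability density on $\C$ which is positive on the closed unit disc. Let $\widehat\psi_\ve$ and $S_\ve$ be the convolutions of $\widehat\psi$ and $S$, in the variable $w$, with $\ve^{-2}\kappa(\cdot/\ve)$. We work near the compact set $\{|z|\leq2,\ \exp(-R)\leq|w|\leq1/8\}$. There $\widehat\psi_\ve$ is psh, decreases to $\widehat\psi$ as $\ve\downarrow0$, and satisfies $dd^c\widehat\psi_\ve\geq S_\ve$.

The pointwise product $S_\ve\wedge S\wedge(dd^c|z|^2)^{n-2}$ is a positive constant, depending only on $n$, times the measure
\[
\Bigl(\ve^{-2}\int\kappa\Bigl(\frac{w-w'}{\ve}\Bigr)|v-v'|^2\,d\mu_z(w')\Bigr)\,m .
\]
It is at most $dd^c\widehat\psi_\ve\wedge S\wedge(dd^c|z|^2)^{n-2}$. To see this, mollify $\widehat\psi_\ve$ and $S_\ve$ in all variables and use Fatou's lemma, noting that $S$ has $L^1$ coefficients. Finally $dd^c\widehat\psi_\ve\wedge S\to dd^c\widehat\psi\wedge S=0$ by Lemma \ref{lem:S} $(ii)$. This proves \eqref{eq:nozero}.
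\end{proof}

\subsection{End of the proof}

In an adapted chart, put $K_z=\{w\mid(z,w)\in\cB\cap\supp S\}$. Let $O_z$ be the unbounded component of $\C\setminus K_z$.

\begin{lemma}\label{lem:motion}
For $|z_0|,|z_1|<1$ there is a homeomorphism $\phi$ of $\C$ with $\phi(0)=0$, $\phi(K_{z_0})=K_{z_1}$, and $|\phi(w)-w|\leq C|z_1-z_0|$ for all $w$. In particular $\phi(O_{z_0})=O_{z_1}$.
\end{lemma}

\begin{proof}
Replace each real component $a$ of $v$ by
\[
\min\Bigl\{C\Upsilon(|w|),\ \essinf_{w'}\bigl(a(z,w')+C\Upsilon(|w-w'|)\bigr)\Bigr\},
\]
where the essential infimum refers to $\mu_z$. By Proposition \ref{prop:loglip}, this changes $v$ only on an $m$-null set. Set $v=0$ for the exceptional null set of $z$. Since $\Upsilon$ is non-decreasing and subadditive, we obtain a bounded Borel map $v$ on $\{|z|<1\}\times\C$, with modulus of continuity $C\Upsilon$ in $w$ and with $v(z,0)=0$.

By \eqref{eq:push}, for a real test function $f$ on $\C$, the derivative of $\int f\,d\mu_z$ in a direction $y\in\C^{n-1}$ is $\int df(\sum_\lambda y_\lambda v_\lambda)\,d\mu_z$. This is bounded. So, after a change on a null set of $z$, the family $\mu_z$ is weakly continuous.

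Fix $y$. For almost every $z_0$ such that $z_0$ and $z_1=z_0+y$ lie in the unit ball, (F4) applies along the segment between them. It gives $\phi$ with $\phi_*\mu_{z_0}=\mu_{z_1}$, $\phi(0)=0$ and $|\phi(w)-w|\leq C|y|$. These maps and their inverses are equicontinuous. By the Arzel\`a--Ascoli theorem, such a $\phi$ exists for all $z_0,z_1$.

In particular $\supp\mu_z$ varies continuously in the Hausdorff distance. So $\bigcup_z\{z\}\times\supp\mu_z$ is closed over the unit ball. By weak continuity it equals the support of $m$, which is the support of $S$ there. Hence $\supp\mu_z=K_z$.
\end{proof}

\begin{lemma}\label{lem:circle}
The function $z\mapsto\dist(0,O_z)$ is positive and continuous on $\{|z|<1\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:motion} it is Lipschitz, and it is enough to prove positivity at one point.

The function $\vp=\psi+\log|w|$ extends to a psh potential of $T_\psi$ on $\cB$. Let $\alpha_z$ be the Riesz measure of $\vp(z,\cdot)$. Suppose that $\alpha_z(\{0\})\geq1$ for almost all $|z|<1$. Then $\psi(z,\cdot)$ extends subharmonically across $0$ for these $z$. By the maximum principle, $\psi$ is bounded above near an open subset of $Y$. Siu's theorems give $T_\psi\geq T_Y$, since $Y$ is irreducible. So $\psi$ is psh across $Y$, which contradicts its unboundedness.

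We can therefore choose $z$ such that $\alpha_z(\{0\})<1$, the function $G'(\psi(z,\cdot))$ lies in $W^{1,2}_{\loc}$ of the punctured unit disc, and its differential vanishes almost everywhere outside $K_z$. As in Lemma \ref{lem:S} $(iii)$, $\psi(z,\cdot)\leq b$ on the connected set $O_z\cap\{0<|w|<1\}$.

We finish with the classical minimum modulus estimate. For small $r$, the Riesz decomposition gives
\[
\inf_{|w|=r}\vp(z,w)\geq\int_{\{|a|<1/2\}}\log\bigl|r-|a|\bigr|\,d\alpha_z(a)-C .
\]
The mean of $\log|r-|a||$ over $r\in[\delta,2\delta]$ is at least $\log\max\{\delta,|a|\}-C$. The integral of $\log\max\{\delta,|a|\}$ is $(\alpha_z(\{0\})+o(1))\log\delta$ as $\delta\to0$. So for some $r\in[\delta,2\delta]$,
\[
\inf_{|w|=r}\psi(z,w)\geq\bigl(1-\alpha_z(\{0\})-o(1)\bigr)\log(1/\delta).
\]
This exceeds $b$ for small $\delta$. The connected set $O_z$ then misses the circle $\{|w|=r\}$, so it lies outside it.
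\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:barrier}]
Let $(z_j,w_j)$ be the adapted charts, and put
\[
\cB_j'=\{|z_j|<1,\ |w_j|<1\},\qquad W_j=\{|z_j|<1/2,\ |w_j|<r\}.
\]
Choose $r<1/8$ so small that any disc $\{z_j=a,\ |w_j|\leq r\}$ with $|a|<1/2$ which meets $W_k$ lies in $\cB_k'$. Choose a compact neighborhood $N\subset V_0\cap\bigcup W_j$ of $Y$ which misses all the sets $\{|z_j|\leq1,\ |w_j|=r\}$. Choose $r'>0$ with $\{|z_j|\leq1,\ |w_j|\leq r'\}\subset N$ for all $j$. These choices do not depend on $b$. Take $b$ so large that, in addition to the earlier requirements, $\supp S\cap\cB_j'\subset\{|w_j|<r'\}$ for all $j$.

Let $O_j=\{(z,w)\in\cB_j'\mid w\in O_z\}$. It contains $\cB_j'\setminus N$. We claim that it is open and closed in $\cB_j'\setminus\supp S$. A point $(z_0,w_0)$ of the latter set has a neighborhood $U\times\{|w-w_0|<\ve\}$ missing $\supp S$. If $U$ is small and $z_1\in U$, the map $\phi$ of Lemma \ref{lem:motion} satisfies $|\phi(w_0)-w_0|<\ve$. So this neighborhood lies entirely inside or entirely outside $O_j$.

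Next let $x\in O_j\cap W_j\cap W_k$. Within its disc $\{z_j=\text{constant},\ |w_j|\leq r\}$, the point $x$ can be joined to $\{|w_j|=r\}$ by a path missing $\supp S$. This path lies in $\cB_k'$ and ends outside $N$, hence in $O_k$. So $x\in O_k$. Thus $O_j$ and $O_k$ agree on $W_j\cap W_k$, and
\[
I=\bigcup_j(W_j\setminus O_j)=N\setminus\bigcup_j(W_j\cap O_j)
\]
is compact. By Lemma \ref{lem:circle} it is a neighborhood of $Y$. The set $I\setminus\supp S$ is open, so $\del I\subset\supp S\setminus Y\subset\{\psi\geq b\}$.
\end{proof}

\section{Proofs of Theorem \ref{thm:hartogs} and Theorem \ref{thm:main}}

\subsection{Proof of Theorem \ref{thm:hartogs}}
If Hartogs extension holds, a holomorphic function on a connected neighborhood of $Y$ extends to $X$, so it is constant.

Conversely, assume that all such functions are constant. Let $f$ be holomorphic on $V\setminus Y$, and take $\theta\in C_c^\infty(V)$ equal to $1$ near $Y$. The form $f\delbar\theta$ is smooth and $\delbar$-closed on $X$. By Hodge theory, $f\delbar\theta=\overline\eta+\delbar u$ for a closed holomorphic $1$-form $\eta$ and a smooth function $u$.

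Near $Y$ we have $\delbar u=-\overline\eta$, so $u$ is pluriharmonic there. By the maximum principle, $u$ is constant on $Y$. Hence $\eta=-\del\overline u$ restricts to zero on the regular part of $Y$, and the local primitives of $\eta$ are locally constant on $Y$. Those which vanish on $Y$ glue to a holomorphic primitive on a neighborhood of $Y$. It is constant by assumption, so $\eta=0$.

Now $u$ is holomorphic near $Y$, hence equal to a constant $c$ there. The function $\theta f-u+c$ is holomorphic on $X\setminus Y$ and equals $f$ near $Y$. It therefore equals $f$ on the connected set $V\setminus Y$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
In case $(A)$ the class $c_1([Y])$ contains a smooth semipositive form, so $(B)$ fails. Suppose that $(B)$ fails, and let $T=\Theta+dd^c\vp\neq T_Y$ be a closed positive current, with $\vp$ quasi-psh. The function $\psi=\vp+\ell\leq\ell+C$ is psh on $X\setminus Y$. If it were bounded above, it would extend to a psh function on $X$ and be constant, which would give $T=T_Y$. So Theorem \ref{thm:local} applies and gives $(A)$.

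Let $N_{Y/X}$ be torsion. If $(A)$ holds, the fibration exists by \cite[Theorem 1.1 $(i)$]{K3}, recalled in \S1. Conversely, if $kY$ is a fiber and $F$ is another fiber, then $k^{-1}T_F$ lies in $c_1([Y])$, so $(B)$ fails. This proves $(i)$.

For $(ii)$, suppose that there is a non-constant holomorphic function on a connected neighborhood of $Y$. After subtracting a constant, it vanishes along $Y$ to some finite order $k\geq1$. It then defines a non-zero holomorphic section of $N_{Y/X}^{-k}$. This section has no zeros, since $Y$ is compact K\"ahler and $c_1(N_{Y/X})=0$. So $N_{Y/X}$ is torsion. Assertion $(ii)$ now follows from Theorem \ref{thm:hartogs}. \qed

\medskip
The proof in \S4 uses the smoothness of $Y$, above all in Lemma \ref{lem:chart}. It leaves the following open.

\begin{question}
Let $D$ be an effective nef divisor of numerical dimension one, with connected support, on a compact K\"ahler manifold. If $c_1([D])$ contains a closed positive current other than $T_D$, is $[D]$ unitary flat near the support of $D$?
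\end{question}

\begin{thebibliography}{CFSTZ}
\bibitem[AGS]{AGS} \textsc{L. Ambrosio, N. Gigli, G. Savar\'e}, Gradient flows in metric spaces and in the space of probability measures, 2nd ed., Birkh\"auser, 2008.
\bibitem[BLS]{BLS} \textsc{E. Bedford, M. Lyubich, J. Smillie}, Polynomial diffeomorphisms of $\C^2$. IV, Invent. Math. {\bf 112} (1993), 77--125.
\bibitem[B]{B} \textsc{M. Brunella}, On K\"ahler surfaces with semipositive Ricci curvature, Riv. Mat. Univ. Parma {\bf 1} (2010), 441--450.
\bibitem[CFSTZ]{CFSTZ} \textsc{Y. Chen, S. Filip, S. Sun, V. Tosatti, J. Zhang}, Compact K\"ahler surfaces with semipositive anticanonical bundle, arXiv:2609.26716.
\bibitem[D1]{D1} \textsc{J.-P. Demailly}, Regularization of closed positive currents and intersection theory, J. Algebraic Geom. {\bf 1} (1992), 361--409.
\bibitem[D2]{D2} \textsc{J.-P. Demailly}, Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection, in: Contributions to complex analysis and analytic geometry, Vieweg, 1994, 105--126.
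\bibitem[D3]{D3} \textsc{J.-P. Demailly}, Complex analytic and differential geometry, online monograph, 2012.
\bibitem[Du]{Du} \textsc{R. Dujardin}, Laminar currents in $\mathbb P^2$, Math. Ann. {\bf 325} (2003), 745--765.
\bibitem[EG]{EG} \textsc{L. C. Evans, R. F. Gariepy}, Measure theory and fine properties of functions, CRC Press, 1992.
\bibitem[F]{F} \textsc{S. Feklistov}, On the complement of nef divisors on projective manifolds, arXiv:2505.10730.
\bibitem[Ki]{Ki} \textsc{C. O. Kiselman}, The partial Legendre transformation for plurisubharmonic functions, Invent. Math. {\bf 49} (1978), 137--148.
\bibitem[K1]{K1} \textsc{T. Koike}, On the minimality of canonically attached singular Hermitian metrics on certain nef line bundles, Kyoto J. Math. {\bf 55} (2015), 607--616.
\bibitem[K2]{K2} \textsc{T. Koike}, Hermitian metrics on the anti-canonical bundle of the blow-up of the projective plane at nine points, arXiv:1909.06827.
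\bibitem[K3]{K3} \textsc{T. Koike}, On the complement of a hypersurface with flat normal bundle which corresponds to a semipositive line bundle, Math. Ann. {\bf 383} (2022), 291--313.
\bibitem[K4]{K4} \textsc{T. Koike}, Holomorphic foliation associated with a semi-positive class of numerical dimension one, arXiv:2110.04864.
\bibitem[K5]{K5} \textsc{T. Koike}, Pluripotential geometry on semi-positive effective divisors of numerical dimension one, arXiv:2511.13903.
\bibitem[KO]{KO} \textsc{T. Koike, N. Ogawa}, On the neighborhood of a torus leaf and dynamics of holomorphic foliations, arXiv:1808.10219.
\bibitem[KT]{KT} \textsc{T. Koike, M. Takakura}, Rigidity of pseudoconvex neighborhoods and Ohsawa--Takegoshi extension, arXiv:2610.29082.
\bibitem[MSS]{MSS} \textsc{R. Ma\~n\'e, P. Sad, D. Sullivan}, On the dynamics of rational maps, Ann. Sci. \'Ec. Norm. Sup. {\bf 16} (1983), 193--217.
\bibitem[NR]{NR} \textsc{T. Napier, M. Ramachandran}, The Bochner--Hartogs dichotomy for weakly $1$-complete K\"ahler manifolds, Ann. Inst. Fourier {\bf 47} (1997), 1345--1365.
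\bibitem[O]{O} \textsc{T. Ohsawa}, Hartogs type extension theorems on some domains in K\"ahler manifolds, Ann. Polon. Math. {\bf 106} (2012), 243--254.
\bibitem[R]{R} \textsc{R. Richberg}, Stetige streng pseudokonvexe Funktionen, Math. Ann. {\bf 175} (1968), 257--286.
\bibitem[U]{U} \textsc{T. Ueda}, On the neighborhood of a compact complex curve with topologically trivial normal bundle, J. Math. Kyoto Univ. {\bf 22} (1983), 583--607.
\end{thebibliography}

\end{document}
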